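# Intermediate Macdonald polynomials of arbitrary type, and a Baker–Forrester identity for every root system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schlösser proved orthogonality and norm formulas for Macdonald polynomials that transform by a character of a parabolic subgroup of the finite Weyl group. We extend this theorem to all finite standard parabolic subgroups of the affine Weyl group and to all their representations. We use the affine case to obtain orthogonal bases, norms and a product formula for the total mass when the multiplicity is raised by one on a parabolic root subsystem. This is a Baker–Forrester constant term identity for all root systems, including the Koornwinder case. We use the higher-dimensional case to decompose Schlösser's matrix weights into irreducible blocks.

## 1. Known and new results

Let $I_0$ index the simple reflections of a finite Weyl group $W_0$, and let $I=I_0\cup\{0\}$ index the affine ones.

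**Known results.** For $J\subset I_0$ and a one-dimensional character $\epsilon$ of $W_J$, Schlösser [S, §4] proves that the intermediate Macdonald polynomials are orthogonal eigenfunctions of a commutative algebra, and he computes their norms. He also rewrites the inner product using a matrix weight, which he reduces completely in two examples [S, §6].

Type $A$ was treated earlier in [BDF, Ba], and the Heckman–Opdam case in [vP]. The later papers [FKM, MS] relate these polynomials to parahoric Lie algebras and quantum spherical functions. The vector-valued polynomials of [DL] are different objects, which live in induced modules.

Baker and Forrester [BF] conjectured a formula for the type $A$ constant term with multiplicity $k+1$ inside given blocks of variables and $k$ between blocks. Their conjecture has two further "Morris" parameters. Baratta [Ba] treated the case where these vanish. Károlyi, Nagy, Petrov and Volkov [KNPV] proved the case of one raised block, and Zhou [Z] proved the full conjecture. Huang, Jiang and Zhou [HJZ] inserted Macdonald polynomials into the one-block case. I know of no version for general root systems.

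**New results.** The following hold in all three of Macdonald's settings: untwisted, twisted and Koornwinder.

1. **Theorem 1** gives the eigenspace decomposition, orthogonality and explicit matrix norms for every $J\subsetneq I$ and every finite-dimensional representation of the Hecke algebra $H_J$. Schlösser's theorem is the case $0\notin J$ in dimension one.
2. **Theorem 2** gives an orthogonal basis, its norms and the total mass for weights whose multiplicity is raised on a parabolic subsystem, and so is no longer $W_0$-invariant.
3. **Theorem 3** decomposes the matrix weight of [S] into irreducible blocks, for every root system and every $J\subset I_0$.

Here is the simplest case of Theorem 2. Write $(q)_m=(q;q)_m$. Given parameters $x_j$, equal for conjugate generators, let $W_J(x)=\sum_{w\in W_J}x_{j_1}\cdots x_{j_r}$, where $w=s_{j_1}\cdots s_{j_r}$ is reduced.

**Corollary.** Let $\Phi$ be a reduced irreducible root system with $W_0$-invariant multiplicities $k_\beta\in\mathbb Z_{\ge0}$. Let $\Phi_J$ be a standard parabolic subsystem with Weyl vector $\rho_J$. Put $l_\beta=1$ on $\Phi_J$ and $l_\beta=0$ elsewhere. Choose a small generic vector $\nu\perp\Phi_J$, and let $\xi$ be the dominant conjugate of $\nu-\rho_J$. Put $\xi_\beta=\langle\xi,\beta^\vee\rangle$ and $h_\beta=\frac12\sum_{\alpha>0}k_\alpha\langle\alpha,\beta^\vee\rangle$. Then
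$$
\operatorname{ct}\prod_{\beta>0}(e^\beta;q)_{k_\beta+l_\beta}(qe^{-\beta};q)_{k_\beta+l_\beta}
=W_J(q^{k+1})\prod_{\beta>0}
\frac{(q)_{h_\beta+k_\beta+\lfloor\xi_\beta\rfloor}\,(q)_{h_\beta-k_\beta+\lceil\xi_\beta\rceil-1}}
{(q)_{h_\beta+\lfloor\xi_\beta\rfloor}\,(q)_{h_\beta+\lceil\xi_\beta\rceil-1}} .
$$

For $J=\emptyset$ or $J=I_0$ this is the Macdonald–Cherednik identity. In type $A$ it is the multi-component Baker–Forrester identity with the Morris parameters equal to zero. We do not treat those two parameters.

## 2. Setting and quoted results

### 2.1 The weight

Let $\Phi$ be a reduced irreducible root system in a Euclidean space $\mathfrak h$. It has simple roots $\beta_i$ and fundamental weights $\omega_i$ for $i\in I_0$, and weight lattice $L$. Put
$$
\Delta=\prod_{\beta>0}\frac{(e^\beta,\,q_\beta e^{-\beta};q_\beta)_\infty}{(t_\beta e^\beta,\,q_\beta t_\beta e^{-\beta};q_\beta)_\infty},
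\qquad t_\beta=q_\beta^{k_\beta},\qquad \pi_\beta=1-t_\beta e^\beta .
$$
The three cases of [M, §1.4] are the following.

* **(U)** $q_\beta=q$.
* **(T)** $q_\beta=q^{|\beta|^2/2}$, where short roots have $|\beta|^2=2$.
* **(K)** $\Phi=C_n$ and $L=\mathbb Z^n$. Short roots are as in (U), with label $k_5$. Put $(p_1,\dots,p_4)=(q^{k_1},-q^{k_2},q^{k_3+1/2},-q^{k_4+1/2})$. For a long root $\beta$ and $x=e^{\beta/2}$, the factor of $\Delta$ is instead
$$\frac{(x^2,qx^{-2};q)_\infty}{(p_1x,p_2x,p_3x,p_4x,qp_1/x,qp_2/x,p_3/x,p_4/x;q)_\infty}.$$
For such $\beta$ we set $\pi_\beta=(1-p_1x)(1-p_2x)$, $t_\beta=-p_1p_2$ and $q_\beta=q^2$.

In all cases
$$\Delta=\nabla\prod_{\beta>0}\frac{\pi_{-\beta}}{1-e^{-\beta}},\qquad\text{with $\nabla$ invariant under }W_0. \tag{1}$$

Let $\mathbb K$ be the fraction field of the group algebra $\mathbb Q[q^r:r\in\mathbb R]$, and let $A=\mathbb K[L]$. We take the labels generic: together with $1$, they are linearly independent over $\mathbb Q$. Thus the parameters are independent indeterminates.

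Let $*$ invert all $q^r$ and all $e^\mu$, and put
$$(f,g)=\operatorname{ct}(fg^*\Delta)/\operatorname{ct}\Delta .$$
The moments $(e^\mu,1)$ are rational in the parameters [M, §5.1]. For $0<q<1$ and positive labels, $\operatorname{ct}$ is integration over the compact torus $\operatorname{Hom}(L,U(1))$.

### 2.2 The dual affine root system

Let $\Sigma$ be the set of indivisible roots of Macdonald's dual system $S'$. These are affine functions on $\mathfrak h$. Each $a\in\Sigma$ has parameters $\tau_a,\upsilon_a$, and there is a distinguished vector $\rho$. Below, $m\in\mathbb Z$.

In (U) the roots are $\langle\beta^\vee,\cdot\rangle+m$. In (T) they are these functions multiplied by $|\beta|^2/2$. In both cases $\tau_a=\upsilon_a=t_\beta^{1/2}$ and $\rho=\frac12\sum_{\beta>0}k_\beta\beta$.

In (K) the roots are $\pm x_i\pm x_j+m$ and $\pm x_i+m/2$. The first kind has $\tau_a=\upsilon_a=q^{k_5/2}$. For the second kind, $(\tau_a\upsilon_a,\tau_a/\upsilon_a)$ equals $(q^{k_1'},q^{k_2'})$ for even $m$ and $(q^{k_3'},q^{k_4'})$ for odd $m$. Here $k_1'=\frac12(k_1+k_2+k_3+k_4)$ and $k_r'=k_1+k_r-k_1'$ for $r=2,3,4$. Finally, $\rho_i=k_1'+(n-i)k_5$.

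A *wall* is the zero set of a root. Let $C_0$ be the fundamental alcove and $a_i$ ($i\in I$) the simple roots. Put $\tau_i=\tau_{a_i}$ and $t_i=\tau_i^2$. For $j\in I_0$ we have $q^{a_j(\rho)}=\tau_{a_j}\upsilon_{a_j}$.

The extended affine Weyl group $W=W_0\ltimes\mathsf t(L)$ acts on $\Sigma$ and preserves the parameters. Let $\Omega$ be its subgroup of length-zero elements. For $\mu\in L$, let $u_\mu$ be the shortest element of $\mathsf t(\mu)W_0$, and put $r_\mu=u_\mu(-\rho)$. Write $\kappa\le\mu$ if $u_\kappa\le u_\mu$ in the Bruhat order. We use these standard facts [M, §2.4].

* If $a_i(\mu)>0$, then $u_{s_i\mu}=s_iu_\mu>u_\mu$.
* If $a_i(\mu)=0$, then $u_\mu^{-1}a_i=a_j$ for some $j\in I_0$.
* We have $u_\mu a_j>0$ for $j\in I_0$, and $u_\mu=\mathsf t(\mu)$ for antidominant $\mu$.

The stabiliser of $-\rho$ in $W$ is trivial. Indeed, if $y\in W_0$ and $y\rho-\rho\in L$, genericity forces $y\rho=\rho$, and $\rho$ is regular.

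Define
$$
b_a(z)=\frac{\tau_a-\tau_a^{-1}+(\upsilon_a-\upsilon_a^{-1})z}{1-z^2},\qquad
\gamma_a^{\pm}(z)=\frac{(1-(\tau_a\upsilon_a)^{\pm1}z)(1+(\tau_a/\upsilon_a)^{\pm1}z)}{1-z^2},
$$
and put $\gamma_a=\gamma_a^+\gamma_a^-$. If $\tau_a=\upsilon_a$, then $\gamma_a^\pm(z)=(1-\tau_a^{\pm2}z)/(1-z)$. Direct calculation gives
$$
b_a(z)+b_a(z^{-1})=\tau_a-\tau_a^{-1},\quad
\tau_a-b_a(z)=\tau_a^{-1}\gamma_a^+(z),\quad
\tau_a^{-1}+b_a(z)=\tau_a\gamma_a^-(z). \tag{2}
$$
Also $\gamma_a(z)=\gamma_a(z^{-1})$. If $z$ is a power of $q$, then $b_a(z)^*=-b_a(z^{-1})$ and $\gamma_a(z)^*=\gamma_a(z)$.

### 2.3 Quoted results

**(Q1)** [M, §§4.3, 5.1] The double affine Hecke algebra acts on $A$. The element $X^\mu$ multiplies by $e^\mu$, and for $j\in I_0$
$$T_jf=\tau_jf+\tau_j^{-1}\pi_{\beta_j}\frac{s_jf-f}{1-e^{\beta_j}}. \tag{3}$$
The form $(\cdot,\cdot)$ is Hermitian, $(f,f)\ne0$ for $f\ne0$, and these operators are unitary.

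**(Q2)** [M, §5.2] The nonsymmetric Macdonald polynomials $E_\mu$ form an orthogonal basis of $A$. They satisfy $Y^{\lambda'}E_\mu=q^{-\langle\lambda',r_\mu\rangle}E_\mu$ for $\lambda'$ in Macdonald's dual lattice $L'$.

For an affine function $f=\langle\lambda',\cdot\rangle+c$, put $Z^f=q^cY^{-\lambda'}$. We say that a vector has *weight* $x$ if every $Z^f$ acts on it by $q^{f(x)}$. Thus $E_\mu$ has weight $r_\mu$. The $Z^f$ span a commutative algebra $\mathcal Z$ of difference-reflection operators, on which $W$ acts by $wZ^f=Z^{wf}$.

**(Q3)** The duality theorem [M, §4.7] gives an anti-isomorphism from the double affine Hecke algebra of the dual data onto ours. It sends $X^{\lambda'}\mapsto Y^{-\lambda'}$, $Y^\mu\mapsto X^{-\mu}$, and $T_j\mapsto T_j$ for $j\in I_0$.

For $x\in W$, let $T_x$ be the image of Macdonald's $T(x^{-1})$, and put $T_i=T_{s_i}$. In particular, our $T_0$ is the dual of the usual affine generator. Transporting the relations gives
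$$
T_{xy}=T_xT_y\ \text{ if lengths add},\qquad (T_i-\tau_i)(T_i+\tau_i^{-1})=0,\qquad T_{\mathsf t(\mu)}=X^\mu\ \text{ for antidominant }\mu,
$$
$$
Z^fT_i-T_iZ^{s_if}=b_{a_i}(Z^{a_i})(Z^f-Z^{s_if}),\qquad T_\omega Z^fT_\omega^{-1}=Z^{\omega f}\quad(\omega\in\Omega). \tag{4}
$$
Every $T_x$ lies in the group generated by the $X^\mu$ and the $T_j$ with $j\in I_0$ [M, §3.3], so it is unitary. The first relation implies
$$T_{xs_i}=T_xT_i^{\pm1},\qquad\text{and}\qquad xs_ix^{-1}=s_j\ \Rightarrow\ T_xT_iT_x^{-1}=T_j. \tag{5}$$

**(Q4)** For $J\subset I_0$ and arbitrary $W_J$-invariant parameters, Macdonald's identity [M, (5.1.36)] states that
$$\sum_{w\in W_J}w\prod_{\beta\in\Phi_J^+}\frac{\pi_{-\beta}}{1-e^{-\beta}}=W_J(t).$$

## 3. The nonsymmetric basis

The next lemma is the intertwiner construction of Knop, Sahi and Cherednik [C2]. We prove it in the normalisation we need.

Put $R_i(z)=T_i-b_{a_i}(z)$, where $z\neq1$ is a power of $q$. By (2), $R_i(z)$ is self-adjoint, and
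$$R_i(z^{-1})=T_i^{-1}+b_{a_i}(z),\qquad R_i(z)R_i(z^{-1})=\gamma_{a_i}(z). \tag{6}$$

**Lemma 1.** There are nonzero multiples $F_\mu$ of $E_\mu$ with the following properties.

1. If $a_i(\mu)>0$, then $F_{s_i\mu}=R_i(q^{a_i(r_\mu)})F_\mu$. If $a_i(\mu)=0$, then $T_iF_\mu=\tau_iF_\mu$.
2. If $u_\mu=s_{i_1}\cdots s_{i_p}\omega$ is reduced and $c_1,\dots,c_p\in\mathbb K$, then
$$(T_{i_1}+c_1)\cdots(T_{i_p}+c_p)T_\omega1\in F_\mu+\operatorname{span}\{F_\kappa:\kappa<\mu\}.$$
3. The norm is
$$N_\mu:=(F_\mu,F_\mu)=\prod_{a\in\Sigma^+,\ a(\mu)<0}\gamma_a(q^{a(r_\mu)}).$$

*Proof.* By (4), $T_\omega1$ has weight $\omega(-\rho)$, and $R_i(q^{a_i(x)})$ sends weight $x$ to weight $s_ix$. The number $a_i(r_\mu)-a_i(\mu)$ is a rational linear form in the labels. So if $a_i(\mu)\ne0$, genericity and (6) show that $R_i(q^{a_i(r_\mu)})$ is defined and invertible. Apply these operators to $T_\omega1$ along a reduced word of $u_\mu$. The result $F_\mu$ is nonzero of weight $r_\mu$, hence a multiple of $E_\mu$.

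Put $M_\mu=T_{u_\mu}1$. The operator in part 2 equals $T_{u_\mu}$ plus a combination of $T_x$ with $x<u_\mu$. For such $x$, the vector $T_x1$ is a multiple of $M_{x(0)}$, and $x(0)<\mu$. So every vector in part 2, including $F_\mu$, lies in $M_\mu+\operatorname{span}\{M_\kappa:\kappa<\mu\}$. Inverting this triangular relation proves part 2. It also shows that $F_\mu$ does not depend on the word, which gives the first assertion of part 1.

Suppose $a_i(\mu)=0$, so that $u_\mu^{-1}a_i=a_j$ with $j\in I_0$. Then $z=q^{a_i(r_\mu)}=(\tau_{a_i}\upsilon_{a_i})^{-1}$, and (2) gives $R_i(z)=T_i-\tau_i$. The vector $R_i(z)F_\mu$ has weight $u_\mu s_j(-\rho)$. This is not any $r_\kappa$, so the vector is zero.

For part 3, unitarity gives $N_{\omega(0)}=1$. Let $a_i(\mu)>0$ and $z=q^{a_i(r_\mu)}$. Since $R_i(z)-R_i(z^{-1})$ is a scalar and $F_\mu\perp F_{s_i\mu}$,
$$N_{s_i\mu}=(R_i(z^{-1})F_\mu,F_{s_i\mu})=(F_\mu,R_i(z^{-1})R_i(z)F_\mu)=\gamma_{a_i}(z)N_\mu .$$
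The stated product satisfies the same recursion, because $s_i$ permutes $\Sigma^+\setminus\{a_i\}$. ∎

## 4. Orthogonality and norms for all $J$ and all representations

Fix $J\subsetneq I$. Then $W_J$ is finite, with root system $\Sigma_J\subset\Sigma$. Its Hecke algebra $H_J$, generated by the $T_j$ with $j\in J$, is semisimple because it specialises to the group algebra. Extend $*$ to the anti-involution of $H_J$ with $T_j^*=T_j^{-1}$. Then $(hf,g)=(f,h^*g)$.

Call $\lambda\in L$ *$J$-dominant* if $a_j(\lambda)\ge0$ for all $j\in J$. Every $W_J$-orbit in $L$ contains exactly one such point. Write $w_J$ for the longest element of $W_J$, and $\tau_x$ for the product of the $\tau_j$ along a reduced word of $x$. For $J$-dominant $\lambda$ put
$$K=\{j\in J:a_j(\lambda)=0\},\qquad \lambda^-=w_J\lambda,\qquad d=w_Jw_K,\qquad \mathbf 1_K=\sum_{x\in W_K}\tau_xT_x .$$
Choose a reduced word $d=s_{j_p}\cdots s_{j_1}$, and set $z_r=q^{\alpha_r(r_\lambda)}$, where $\alpha_r=s_{j_1}\cdots s_{j_{r-1}}a_{j_r}$.

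Define the **universal intermediate Macdonald polynomial**
$$\mathbf F_\lambda=\sum_{x\in W_J}T_{x^{-1}}\otimes T_xF_\lambda\ \in H_J\otimes A .$$
Give $H_J\otimes A$ the $H_J$-valued pairing $(h\otimes f,h'\otimes f')=(f,f')\,hh'^*$.

For a finite-dimensional representation $(V,\sigma)$ of $H_J$, put $\mathbf F^\sigma_\lambda=(\sigma\otimes1)\mathbf F_\lambda$. The *polynomials of type $\sigma$* form the space $A_\sigma=\operatorname{Hom}_{H_J}(V,A)\subset V^\vee\otimes A$, where $V^\vee$ is the linear dual.

**Theorem 1.** Let $\lambda,\mu$ range over the $J$-dominant weights.

**(a)** The commutative algebra $\mathcal Z^{W_J}$ acts on $A_\sigma$, and $A_\sigma=\bigoplus_\lambda A_{\sigma,\lambda}$. Here $A_{\sigma,\lambda}$ is the joint eigenspace for evaluation at $r_\lambda$, and these characters are distinct. The map $\eta\mapsto\eta\mathbf F^\sigma_\lambda$ is an isomorphism
$$\{\eta\in V^\vee:\eta\sigma(T_j)=\tau_j\eta\text{ for all }j\in K\}\longrightarrow A_{\sigma,\lambda}.$$
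The coefficient of $F_{\lambda^-}$ in $\eta\mathbf F_\lambda^\sigma$ is $W_K(t)\,\eta\sigma(T_{d^{-1}})$.

**(b)** The element $C_J=\sum_{x\in W_J}T_x^{-1}T_{x^{-1}}^{-1}$ is central in $H_J$, and
$$
(\mathbf F_\lambda,\mathbf F_\mu)=\delta_{\lambda\mu}\,N_\lambda\,C_J\,\mathbf 1_K\,T_{d^{-1}}\,R_{j_p}(z_p^{-1})\cdots R_{j_1}(z_1^{-1}). \tag{7}
$$

**(c)** Let $\epsilon:W_J\to\{\pm1\}$ be a character that is trivial on $W_K$. Regard it as a character of $H_J$ by $\epsilon(T_j)=\epsilon(s_j)\tau_j^{\epsilon(s_j)}$, and put $t^\epsilon_j=\epsilon(T_j)^2$. Then $P^\epsilon_{J,\lambda}=\mathbf F_\lambda^\epsilon/(W_K(t)\epsilon(T_d))$ satisfies
$$
(P^\epsilon_{J,\lambda},P^\epsilon_{J,\lambda})=N_\lambda\,\frac{W_J(t^\epsilon)}{W_K(t)}\prod_{a\in\Sigma_J,\ a(\lambda)>0}\gamma_a^{-\epsilon(s_a)}(q^{a(r_\lambda)}). \tag{8}
$$

*Proof.* **Step 1: the orbit module.** Put $B_\lambda=\operatorname{span}\{F_\kappa:\kappa\in W_J\lambda\}$. It is $H_J$-stable by Lemma 1(1) and (6), and $A$ is the orthogonal direct sum of the $B_\lambda$.

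Let $W_J^K$ be the set of shortest representatives of $W_J/W_K$. The positive roots made negative by $x\in W_J^K$ lie outside $\Sigma_K$, so they are positive at $\lambda$. Hence Lemma 1(1) applies at every step of a reduced word of $x$. We obtain $u_{x\lambda}=xu_\lambda$ with lengths adding, $r_{x\lambda}=xr_\lambda$, and
$$T_xF_\lambda\in F_{x\lambda}+\operatorname{span}\{F_{x'\lambda}:x'\in W_J^K,\ x'<x\}. \tag{9}$$
In particular, $B_\lambda$ is induced from the character $T_j\mapsto\tau_j$ of $H_K$. Taking $x=d$ gives
$$F_{\lambda^-}=\mathcal RF_\lambda,\qquad \mathcal R=R_{j_p}(z_p)\cdots R_{j_1}(z_1).$$
By (9), the vector $F_{\lambda^-}$ occurs in $T_xF_\lambda$ only when $x=dy$ with $y\in W_K$, and then its coefficient is $\tau_y$. So its coefficient in $\mathbf F_\lambda$ is $\mathbf 1_KT_{d^{-1}}$.

**Step 2: two identities.** The bases $(T_x)$ and $(T_{x^{-1}})$ are dual for the standard symmetrising trace of $H_J$. Comparing coefficients gives, for $h\in H_J$,
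$$
\sum_xT_{x^{-1}}\otimes hT_x=\sum_xT_{x^{-1}}h\otimes T_x,\qquad
\sum_xT_{x^{-1}}\otimes T_xh=\sum_xhT_{x^{-1}}\otimes T_x. \tag{10}
$$
The second identity shows that $C_J^*=\sum_xT_{x^{-1}}T_x$ is central. So $C_J$ is central too.

**Step 3: proof of (a).** Put $A_{\sigma,\lambda}=\operatorname{Hom}_{H_J}(V,B_\lambda)$. All weights of $B_\lambda$ lie in $W_Jr_\lambda$. So $\mathcal Z^{W_J}$ acts on $B_\lambda$ by evaluation at $r_\lambda$, and in particular it commutes with $H_J$ on $A$.

If $xr_\lambda=r_\mu$ with $x\in W_J$, then $xu_\lambda=u_\mu$. Hence $x\lambda=\mu$, and so $\lambda=\mu$. Invariants of a finite group separate its orbits, so the characters are distinct.

The first identity in (10) shows that $\eta\mathbf F^\sigma_\lambda\in A_{\sigma,\lambda}$. Step 1 gives the coefficient of $F_{\lambda^-}$, which proves injectivity. The two spaces have equal dimension by semisimplicity and Frobenius reciprocity.

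**Step 4: proof of (b).** Orthogonality for $\lambda\ne\mu$ follows from Step 1. Write $\mathbf Uf=\sum_xT_{x^{-1}}\otimes T_xf$. Unitarity and the first identity in (10) give
$$
(\mathbf Uf,\mathbf Ug)=\sum_{x,y}(T_y^{-1}T_xf,g)\,T_{x^{-1}}T_{y^{-1}}^{-1}
=\Big(\sum_x(T_xf,g)T_{x^{-1}}\Big)C_J .
$$
Take $f=F_\lambda$ and $g=F_{\lambda^-}$. The second identity in (10) gives $\mathbf UF_{\lambda^-}=(\mathcal R\otimes1)\mathbf F_\lambda$. Therefore
$$(\mathbf F_\lambda,\mathbf F_\lambda)\,\mathcal R^*=N_{\lambda^-}\mathbf 1_KT_{d^{-1}}C_J .$$
Now $\mathcal R^*=R_{j_1}(z_1)\cdots R_{j_p}(z_p)$. By (6) and the norm recursion in Lemma 1,
$$\mathcal R^*\,R_{j_p}(z_p^{-1})\cdots R_{j_1}(z_1^{-1})=\prod_r\gamma_{\alpha_r}(z_r)=N_{\lambda^-}/N_\lambda .$$
Combining the last two displays proves (7).

**Step 5: proof of (c).** By (2) and (6), $\epsilon(R_j(z^{-1}))=\epsilon(T_j)\gamma_{a_j}^{-\epsilon(s_j)}(z)$. Also $\epsilon(C_J)=W_J(t^\epsilon)^*$. The $\alpha_r$ are exactly the roots of $\Sigma_J$ that are positive at $\lambda$. Apply $\epsilon$ to (7) and divide by $W_K(t)W_K(t)^*$. Then (8) follows from
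$$\epsilon(T_d)^2\,\frac{W_J(t^\epsilon)^*}{W_K(t)^*}=\frac{W_J(t^\epsilon)}{W_K(t)},$$
which is the palindromic symmetry of Poincaré polynomials. ∎

**Remarks.** For $K=\emptyset$, the module $B_\lambda$ is the regular representation. So every $V$ embeds in $A$ and inherits a nondegenerate Hermitian form with $\sigma(h)^\dagger=\sigma(h^*)$. Applying $\sigma$ to (7) therefore evaluates the matrix inner product $\operatorname{ct}(\mathbf F^\sigma_\lambda(\mathbf F^\sigma_\mu)^\dagger\Delta)/\operatorname{ct}\Delta$, where $\dagger$ acts on $A$ as $*$.

For $J\subset I_0$, the $P^\epsilon_{J,\lambda}$ are Schlösser's polynomials up to normalisation. The norm formula printed in the statement of his theorem differs from the one ending its proof. We have used neither.

## 5. Raising the multiplicity on a parabolic subsystem

Let $J\subset I_0$ and let $\epsilon$ be a character of $W_J$. Put
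$$\Phi_\epsilon=\{\beta\in\Phi_J:\epsilon(s_\beta)=-1\},\qquad \rho_\epsilon=\tfrac12\sum_{\beta\in\Phi_\epsilon^+}\beta,\qquad K=\{j\in J:\epsilon(s_j)=1\}.$$
Then $\Phi_\epsilon$ is a $W_J$-stable root system. For the sign character it is $\Phi_J$.

Let $\Delta^\epsilon$ be obtained from $\Delta$ by the substitution $t_\beta\mapsto q_\beta t_\beta$ in the factors with $\beta\in\Phi^+_\epsilon$. For a long root in (K), this means $(p_1,p_2)\mapsto(qp_1,qp_2)$. Write $t^+$ for the resulting parameters on $\Phi_J$.

For $j\in J$, the number $\langle\rho_\epsilon,\beta_j^\vee\rangle$ is $0$ if $j\in K$ and $1$ otherwise. Define
$$
\lambda^-=-\sum_{j\in J\setminus K}\omega_j,\qquad v=\lambda^-+\rho_\epsilon,\qquad \lambda=v+\rho_\epsilon,\qquad
\delta=e^{\lambda^-}\prod_{\beta\in\Phi_\epsilon^+}\pi_\beta .
$$
Then $v$ is fixed by $W_J$. The weight $\lambda\in L$ is $J$-dominant with stabiliser $W_K$, and $w_J\lambda=\lambda^-$. So the notation agrees with §4.

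Choose a $W_J$-fixed vector $\nu$ that is *small and generic*, meaning that:

* every wall through $\nu-\rho_\epsilon$ is orthogonal to a root of $\Phi_J$;
* no wall strictly separates $\nu-\rho_\epsilon$ from $-\rho_\epsilon$.

Such a vector exists, because only the roots of $\Phi_J$ are orthogonal to the whole fixed space of $W_J$. Let $\xi=y(\nu-\rho_\epsilon)$ be dominant, with $y\in W_0$.

If $a\in\Sigma$ vanishes at $\xi$, then the linear part of $y^{-1}s_ay$ lies in $W_J$. Let $\epsilon_a$ be its value under $\epsilon$. This does not depend on $y$, since the stabiliser of $\nu-\rho_\epsilon$ in $W_0$ lies in $W_J$.

**Theorem 2.**

**(a)** With products over $a\in\Sigma$ and $z_a=q^{a(-\rho)}$,
$$
\frac{\operatorname{ct}\Delta^\epsilon}{\operatorname{ct}\Delta}
=\frac{W_J(t^+)}{W_K(t)}\prod_{a(0)>0>a(\xi)}\gamma_a(z_a)\prod_{a(0)>0=a(\xi)}\gamma_a^{-\epsilon_a}(z_a). \tag{11}
$$

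**(b)** For $J$-dominant $\mu$, put $G_\mu=P^\epsilon_{J,\mu+\lambda}/\delta$. These are Laurent polynomials and form a basis of $A^{W_J}$. They satisfy $\operatorname{ct}(G_\mu G_\kappa^*\Delta^\epsilon)=0$ for $\mu\ne\kappa$, and
$$
\frac{\operatorname{ct}(G_\mu G_\mu^*\Delta^\epsilon)}{\operatorname{ct}\Delta}=\frac{W_J(t^+)}{W_J(t^\epsilon)}\,(P^\epsilon_{J,\mu+\lambda},P^\epsilon_{J,\mu+\lambda}).
$$
The last norm is given by (8).

In type $A$, the idea of recognising $\delta$ as a polynomial with prescribed symmetry comes from [BDF, Ba]. In general we show that $\delta$ is a unitary image of an intermediate polynomial for a different set $J'$, which may contain the affine node.

### 5.1 The polynomial $\delta$

Let $A^\epsilon$ be the subspace of $A$ on which $H_J$ acts by $\epsilon$. Put $U_J=\sum_{x\in W_J}\epsilon(T_x)T_x$. Then $U_J/W_J(t^\epsilon)$ is the projection onto $A^\epsilon$.

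Call $\mu\in L$ *admissible* if it is orthogonal to no root of $\Phi_\epsilon$. Equivalently, $\epsilon$ is trivial on its stabiliser in $W_J$.

**Lemma 2.** If $\mu$ is admissible and $|\mu-v|\le|\rho_\epsilon|$, then $\mu\in W_J\lambda$.

*Proof.* After applying the Weyl group of $\Phi_\epsilon$, we may assume that $x=\mu-v$ satisfies $\langle x,\beta^\vee\rangle\ge1$ for all $\beta\in\Phi_\epsilon^+$. Then $x-\rho_\epsilon$ is dominant for $\Phi_\epsilon^+$, so $\langle x-\rho_\epsilon,\rho_\epsilon\rangle\ge0$. Hence $|x|^2\ge|\rho_\epsilon|^2+|x-\rho_\epsilon|^2$, which forces $x=\rho_\epsilon$. ∎

**Lemma 3.** We have $U_JT_{u_\lambda}1=W_K(t)\epsilon(T_d)\,\delta$ and $A^\epsilon=\delta A^{W_J}$.

*Proof.* For a bounded, convex, $W_J$-invariant set $Q\subset\mathfrak h$, let $A(Q)$ be the span of the $e^\mu$ with $\mu\in Q\cap L$. By (3), $T_je^\mu$ is supported on the segment $[\mu,s_j\mu]$. So $A(Q)$ is $H_J$-stable.

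The trace of $U_J/W_J(t^\epsilon)$ on $A(Q)$ is an integer. It can therefore be computed at $q=1$, where $T_j=s_j$. This gives
$$\dim(A(Q)\cap A^\epsilon)=\#\{\text{admissible $W_J$-orbits in }Q\cap L\}. \tag{12}$$

Next we check that $\delta\in A^\epsilon$. Write $\delta=e^v\prod_{\beta\in\Phi_\epsilon^+}e^{-\beta/2}\pi_\beta$. For $j\in K$ this is $s_j$-invariant. For $j\in J\setminus K$ and $\beta=\beta_j$, it has the form $\pi_\beta g$ with $s_jg=e^\beta g$. The identity
$$e^\beta\pi_{-\beta}-\pi_\beta=-(1+t_\beta)(1-e^\beta)$$
and (3) then give $T_j\delta=-\tau_j^{-1}\delta$.

Let $Q$ be the closed ball with centre $v$ and radius $|\rho_\epsilon|$, and let $Q^\circ$ be its interior. The exponents of $\delta$ lie in $v+\sum_{\beta\in\Phi^+_\epsilon}[-\beta/2,\beta/2]$. This set lies in $Q$, because $\frac12\sum_{\beta\in\Phi_\epsilon^+}|\langle x,\beta\rangle|\le|x||\rho_\epsilon|$ for all $x$. By (12) and Lemma 2,
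$$A(Q)\cap A^\epsilon=\mathbb K\delta,\qquad U_JA(Q^\circ)=0.$$

If $\langle\mu,\beta_j^\vee\rangle>0$, then (3) shows that $T_je^\mu-\tau_j^{-1}e^{s_j\mu}$ is supported strictly between $\mu$ and $s_j\mu$. Hence
$$T_xe^\lambda\equiv\tau_x^{-1}e^{x\lambda}\pmod{A(Q^\circ)}\qquad(x\in W_J^K).$$
Comparing coefficients of $e^{\lambda^-}$ gives $U_Je^\lambda=W_K(t)\epsilon(T_d)\tau_d^{-1}\delta$.

Since $\lambda^-$ is antidominant, $\mathsf t(\lambda^-)=u_{\lambda^-}=du_\lambda$ with lengths adding. Thus
$$T_{u_\lambda}1=T_d^{-1}e^{\lambda^-}\equiv\tau_de^\lambda\pmod{A(Q^\circ)}.$$
This proves the first claim.

Multiplication by $A^{W_J}$ commutes with $H_J$, so $\delta A^{W_J}\subset A^\epsilon$. The admissible $J$-dominant weights are exactly the $\mu+\lambda$ with $\mu$ $J$-dominant. Since $\delta$ is a multiple of $U_Je^\lambda$, it is supported in the convex hull of $W_J\lambda$. So $\delta\sum_{\kappa\in W_J\mu}e^\kappa$ is supported in the convex hull of $W_J(\mu+\lambda)$. These elements are linearly independent. Applying (12) to balls centred at $0$ shows that they span $A^\epsilon$. ∎

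### 5.2 Moving $\delta$ to the fundamental alcove

Translation by $\lambda$ preserves the set of walls and sends $\nu-\rho_\epsilon$ to $v+\nu$. So the walls through $v+\nu$ are exactly those of $\Sigma_J$, and no wall strictly separates $v+\nu$ from $v$.

Let $wC_0$, with $w\in W$, be the alcove that has $v+\nu$ in its closure and on which all $a_j$ ($j\in J$) are positive. Its closure also contains $v$.

Near $v+\nu$, this alcove coincides with the cone $\{a_j>0:j\in J\}$. So each wall $a_j=0$ supports a facet of it, and $w^{-1}a_j=a_{j'}$ is a simple affine root. Put
$$J'=\{j':j\in J\}\subsetneq I,\qquad \epsilon'(s_{j'})=\epsilon(s_j),\qquad \lambda'=w^{-1}\lambda .$$
The weight $\lambda'$ is $J'$-dominant.

**Proposition 4.** There is a real number $c$ with $\delta=q^c\,T_wP^{\epsilon'}_{J',\lambda'}$.

*Proof.* Write $u_\lambda=w\,u_{\lambda'}\,y_0$ with $y_0\in W_0$. Choose reduced words for $u_{\lambda'}$ and $y_0$, and apply (5) one letter at a time. The letters of $y_0$ act on $1$ by powers of $q$, and $T_i^{-1}-T_i$ is a scalar. So Lemma 1(2) gives
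$$T_{u_\lambda}1=q^c\,T_w\Big(F_{\lambda'}+\sum_{\kappa<\lambda'}c_\kappa F_\kappa\Big). \tag{13}$$
By (5) we also have $U_JT_w=T_wU_{J'}$, where $U_{J'}$ is formed with $\epsilon'$.

We claim that $U_{J'}F_\kappa=0$ for every $\kappa<\lambda'$. Put $v'=w^{-1}v\in\overline{C_0}$. A downward step in the Bruhat order has the form $x\mapsto s_ax$, where the wall of $a$ separates $C_0$ from $xC_0$. Then $v'$ and $x(0)$ lie weakly on opposite sides of that wall. So the step does not increase $|x(0)-v'|$. It follows that
$$|w\kappa-v|=|\kappa-v'|\le|\lambda'-v'|=|\rho_\epsilon| .$$

By Step 1 of Theorem 1, $\lambda'$ is the least element of its $W_{J'}$-orbit. Hence $w\kappa\notin W_J\lambda$, and Lemma 2 shows that $w\kappa$ is not admissible. So $\epsilon'$ is nontrivial on the stabiliser of $\kappa$ in $W_{J'}$. By Theorem 1(a), the orbit module containing $F_\kappa$ has no $\epsilon'$-component. This proves the claim.

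Now apply $U_J$ to (13). By Lemma 3 the left side becomes $W_K(t)\epsilon(T_d)\delta$. The right side becomes
$$q^cT_wU_{J'}F_{\lambda'}=q^cW_K(t)\epsilon(T_d)\,T_wP^{\epsilon'}_{J',\lambda'}.\qquad∎$$

**Remark.** The affine node cannot be avoided here. Take $\Phi=E_8$, with highest root $\theta$, a single node $J$, and the sign character. The set $\overline{C_0}$ is a fundamental domain for $W$ and contains $\theta/2$, so $v'=\theta/2$. If $j'\ne0$, then $\lambda'=(\theta+\beta_{j'})/2$. This vector is nonzero of squared length less than $2$, so it is not in $L$. Hence $J'=\{0\}$.

### 5.3 Proof of Theorem 2

We first show that for $f\in A^{W_J}$,
$$\frac{\operatorname{ct}(f\Delta^\epsilon)}{W_J(t^+)}=\frac{\operatorname{ct}(f\delta\delta^*\Delta)}{W_J(t^\epsilon)}. \tag{14}$$
We use the averaging argument of Kadell and Macdonald. The function
$$\Theta=\nabla\prod_{\beta\in\Phi^+\setminus\Phi_J}\frac{\pi_{-\beta}}{1-e^{-\beta}}\prod_{\beta\in\Phi_\epsilon}\pi_\beta$$
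is $W_J$-invariant. By (1), both $\Delta^\epsilon$ and $\delta\delta^*\Delta$ have the form
$$\Theta\prod_{\beta\in\Phi_J^+}\frac{\tilde\pi_{-\beta}}{1-e^{-\beta}} .$$
Here $\tilde\pi_{-\beta}=\pi_{-\beta}$ for $\beta\notin\Phi_\epsilon$. For $\beta\in\Phi_\epsilon$, it is $\pi_{-\beta}$ with shifted parameters in the first case, and with inverted parameters in the second.

Take $0<q<1$ and positive labels, integrate over the compact torus, and average over $W_J$. By (Q4), both sides of (14) equal $\operatorname{ct}(f\Theta)/|W_J|$. After division by $\operatorname{ct}\Delta$, the identity is rational in the parameters, so it holds generically.

Part (b) now follows from Lemma 3, Theorem 1 and (14) with $f=G_\mu G_\kappa^*$.

For (a), take $f=1$ in (14). Since $q^cT_w$ is unitary, Proposition 4 and (8) give
$$
\frac{\operatorname{ct}\Delta^\epsilon}{\operatorname{ct}\Delta}
=\frac{W_J(t^+)}{W_K(t)}\,N_{\lambda'}\prod_{a\in\Sigma_{J'},\ a(\lambda')>0}\gamma_a^{-\epsilon'(s_a)}(q^{a(r_{\lambda'})}).
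$$
Put $\xi'=w^{-1}(v+\nu)\in\overline{C_0}$. The roots vanishing at $\xi'$ are exactly those of $\Sigma_{J'}$. So the displayed product runs over the roots with $a(\lambda')>0=a(\xi')$.

Replacing $a$ by $-a$ in Lemma 1(3) writes $N_{\lambda'}$ as a product over the negative roots with $a(\lambda')>0$. None of these lies in $\Sigma_{J'}$, because $\lambda'$ is $J'$-dominant. So they are exactly the roots with $a(\lambda')>0>a(\xi')$.

Finally, apply $u_{\lambda'}^{-1}$. It sends $\lambda'$ to $0$ and $r_{\lambda'}$ to $-\rho$. Since $wu_{\lambda'}\in\mathsf t(\lambda)W_0$, it sends $\xi'$ to a $W_0$-conjugate of $\nu-\rho_\epsilon$. That conjugate is dominant, because $u_{\lambda'}a_j>0$ for $j\in I_0$. So it equals $\xi$, and the signs $\epsilon'(s_a)$ become the $\epsilon_a$. This proves (11). ∎

### 5.4 Proof of the Corollary

Work in case (U) with the sign character. Then $K=\emptyset$, every $\epsilon_a$ equals $-1$, and $\xi$ is regular.

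The roots occurring in (11) are $a=m-\langle\beta^\vee,\cdot\rangle$ with $\beta>0$ and $1\le m\le\xi_\beta$. For these, $z_a=q^{m+h_\beta}$. So (11) reads
$$
\frac{\operatorname{ct}\Delta^\epsilon}{\operatorname{ct}\Delta}=W_J(q^{k+1})\prod_{\beta>0}\ \prod_{1\le m\le\xi_\beta}\frac{1-q^{m+h_\beta+k_\beta}}{1-q^{m+h_\beta}}\prod_{1\le m<\xi_\beta}\frac{1-q^{m+h_\beta-k_\beta}}{1-q^{m+h_\beta}} .
$$
For $0<q<1$, this extends by continuity to all nonnegative labels. For integer labels, Cherednik's constant term theorem [C1] states that
$$\operatorname{ct}\Delta=\prod_{\beta>0}\frac{(q)_{h_\beta+k_\beta}(q)_{h_\beta-k_\beta}}{(q)_{h_\beta}^2}.$$
Multiplying the two formulas proves the Corollary. ∎

As a check, take $\Phi=A_3$ and $J=\{1,3\}$. Two roots of height $2$ have $\xi_\beta=1$, the highest root has $1<\xi_\beta<2$, and the others have $\xi_\beta<1$. The ratio is $(1+qt)^2(1-qt^4)/(1-qt^2)$, in agreement with the recursion in [Z].

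## 6. Complete reduction of the matrix weight

Put $A_0=A^{W_0}$ and $H_0=H_{I_0}$. We use two further standard results.

* The ring $A_0$ is a polynomial ring, and $A$ is free over it of rank $|W_0|$, with a basis $(e_i)$ of monomials [St].
* The algebra $H_0$ is split semisimple over $\mathbb K$. Its simple modules $V_\chi$ and primitive central idempotents $z_\chi$ are indexed by the irreducible characters $\chi$ of $W_0$. At $q=1$, their characters and the $z_\chi$ specialise to those of $W_0$ [GP, Chapters 7–9].

Write $A_\chi=\operatorname{Hom}_{H_0}(V_\chi,A)$. Theorem 1 describes its orthogonal polynomials and their norms. Define
$$m(f,g)=\sum_{w\in W_0}w\Big(fg^*\prod_{\beta>0}\frac{t_\beta^{-1/2}\pi_{-\beta}}{1-e^{-\beta}}\Big).$$
This lies in $A_0$, since anti-invariants are divisible by the Weyl denominator. Each factor in the product is $*$-invariant, so $m$ is Hermitian over $A_0$. Up to a scalar, the matrix weight of [S, §6] is the Gram matrix of $m$ in an $A_0$-basis of $A^{W_J}$.

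**Theorem 3.** Let $J\subset I_0$ and let $\epsilon$ be a character of $W_J$. Then $A^\epsilon$ is a direct sum of free $A_0$-submodules that are orthogonal for both $(\cdot,\cdot)$ and $m$. For each $\chi$ there are $\langle\chi|_{W_J},\epsilon\rangle$ summands, each a copy of $A_\chi$ of rank $\chi(1)$. No summand is an orthogonal sum of two nonzero $A_0$-submodules.

In particular, the matrix weight of $A^{W_J}$ has, for each $\chi$, exactly $\langle\chi|_{W_J},1\rangle$ blocks of size $\chi(1)$. No block can be reduced further, even by a polynomial change of basis.

*Proof.* **The two notions of orthogonality agree.** By (1) and (Q4), $(f,g)$ is a fixed nonzero multiple of $(m(f,g),1)$. So $m$-orthogonality implies orthogonality. Conversely, let $f,g$ lie in orthogonal $A_0$-submodules, and put $h=m(f,g)$. Then $(h^*f,g)=0$ gives $(h,h)=0$. Hence $h=0$ by (Q1).

**The decomposition.** The actions of $A_0$ and $H_0$ commute, so $A=\bigoplus_\chi V_\chi\otimes A_\chi$. Each $V_\chi$ inherits from $A$ an anisotropic invariant Hermitian form. By Schur's lemma, the sum is orthogonal, and the form on $V_\chi\otimes A_\chi$ is a product of forms on the two factors.

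The trace of $z_\chi$ on $A$ over $A_0$ is an integer, and at $q=1$ it equals $\chi(1)^2$. So $A_\chi$ is projective of rank $\chi(1)$. It is free by the Quillen–Suslin theorem. By the same specialisation, the $\epsilon$-part of $V_\chi$ has dimension $\langle\chi|_{W_J},\epsilon\rangle$. An orthogonal basis of this part gives the stated summands.

**Irreducibility.** Suppose $A_\chi=N\oplus N'$ is an orthogonal decomposition over $A_0$. Let $p$ be the orthogonal projection of $A$ onto $V_\chi\otimes N$. It is $A_0$-linear and commutes with $H_0$. Moreover
$$p^2=p,\qquad z_\chi p=p,\qquad m(pf,(1-p)g)=0,\qquad \operatorname{tr}p=\chi(1)\operatorname{rank}N. \tag{15}$$

*Passing to $q=1$.* In the basis $(e_i)$, the coefficients of $p$ and the parameters are rational functions of finitely many algebraically independent powers of $q$. Specialise these variables along a sequence of points that tends to $(1,\dots,1)$, has all coordinates of modulus one, and avoids the poles. Then $*$ becomes complex conjugation on $\mathbb T=\operatorname{Hom}(L,U(1))$.

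The Hermitian matrices $(m(e_i,e_j)(x))$ converge uniformly on $\mathbb T$ to
$$\Big(\sum_{w\in W_0}e_i(wx)\overline{e_j(wx)}\Big).$$
If $x$ has trivial stabiliser, the $e_i$ restrict to a basis of the functions on $W_0x$. The limit matrix is then positive definite.

Fix a small closed ball of such points. Far enough along the sequence, $p(x)$ is an orthogonal projection for a uniformly positive definite form on this ball. So it is uniformly bounded there. Its entries are Laurent polynomials with exponents in a fixed finite set, so their coefficients are bounded.

A subsequence therefore converges to a $\mathbb C[L]^{W_0}$-linear operator $p_0$ on $\mathbb C[L]$. It commutes with $W_0$ and satisfies (15) at $q=1$, with the same trace.

*The limit has polynomial coefficients.* By Cramer's rule, $p_0=\sum_{w\in W_0}\varphi_w\,w$, where the $\varphi_w$ are rational functions with denominator $\det(we_i)$. This determinant vanishes only at points of the complex torus with nontrivial stabiliser. The fixed locus of each $w\ne1$ is a proper closed subgroup. So every possible polar divisor has the form $\{e^\mu=\zeta\}$, with $\mu$ primitive and $\zeta$ a root of unity. Such a divisor meets $\mathbb T$ in a Zariski-dense subset.

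For generic $x\in\mathbb T$, the numbers $\varphi_w(x)$ are matrix entries of an orthogonal projection of $\ell^2(W_0x)$. Thus $|\varphi_w(x)|\le1$, which rules out every such pole. Hence $p_0\in\mathbb C[L]\rtimes W_0$.

*Evaluation at the identity.* Setting all $e^\mu=1$ defines a ring homomorphism $\mathbb C[L]\rtimes W_0\to\mathbb C W_0$. It sends $p_0$ to a central idempotent in the block of $\chi$. That idempotent is either $0$ or the identity of the block. So $\varphi_1(1)$ is $0$ or $\chi(1)^2/|W_0|$.

The trace $\operatorname{tr}p_0=\sum_ww\varphi_1$ is constant, so it equals $|W_0|\varphi_1(1)\in\{0,\chi(1)^2\}$. By (15), $N$ has rank $0$ or $\chi(1)$. Since $A_\chi$ is torsion-free, $N=0$ or $N'=0$. ∎

The two examples of [S, §6] are the block decompositions $1+1$ in rank one and $1+2$ for $A_2$ with $|J|=1$.

## References

[Ba] W. Baratta, *Some properties of Macdonald polynomials with prescribed symmetry*, arXiv:1001.3134.

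[BDF] T. H. Baker, C. F. Dunkl, P. J. Forrester, *Polynomial eigenfunctions of the Calogero–Sutherland–Moser models with exchange terms*, in Calogero–Moser–Sutherland Models, Springer, 2000.

[BF] T. H. Baker, P. J. Forrester, *Generalizations of the q-Morris constant term identity*, J. Combin. Theory Ser. A 81 (1998), 69–87.

[C1] I. Cherednik, *Double affine Hecke algebras and Macdonald's conjectures*, Ann. of Math. 141 (1995), 191–216.

[C2] I. Cherednik, *Intertwining operators of double affine Hecke algebras*, Selecta Math. 3 (1997), 459–495.

[DL] C. F. Dunkl, J.-G. Luque, *Vector valued Macdonald polynomials*, arXiv:1106.0875.

[FKM] E. Feigin, A. Khoroshkin, I. Makedonskyi, *Parahoric Lie algebras and parasymmetric Macdonald polynomials*, arXiv:2311.12673.

[GP] M. Geck, G. Pfeiffer, *Characters of Finite Coxeter Groups and Iwahori–Hecke Algebras*, Oxford University Press, 2000.

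[HJZ] R. Z. Huang, W. Jiang, Y. Zhou, *An AFLT-type generalization of the q-Baker–Forrester ex-conjecture*, arXiv:2609.05836.

[KNPV] G. Károlyi, Z. L. Nagy, F. V. Petrov, V. Volkov, *A new approach to constant term identities and Selberg-type integrals*, Adv. Math. 277 (2015).

[M] I. G. Macdonald, *Affine Hecke Algebras and Orthogonal Polynomials*, Cambridge University Press, 2003.

[MS] S. Meereboer, P. Schlösser, *Quantum matrix spherical functions as orthogonal polynomials*, arXiv:2511.23367.

[vP] M. van Pruijssen, *Vector-valued Heckman–Opdam polynomials: a Steinberg variation*, arXiv:2303.05928.

[S] P. Schlösser, *Intermediate Macdonald polynomials and their vector versions*, SIGMA (2026), Paper 057; arXiv:2310.17362.

[St] R. Steinberg, *On a theorem of Pittie*, Topology 14 (1975), 173–177.

[Z] Y. Zhou, *A proof of the multi-component q-Baker–Forrester conjecture*, arXiv:2503.18268.
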